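\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\m}{\mathbf m}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\BL}{\mathrm d_{\mathrm{BL}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[WED with general mobility]{Weighted energy dissipation for thin film and Cahn--Hilliard equations with general mobility in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

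\begin{document}

\begin{abstract}
We study the Weighted Energy Dissipation (WED) approximation of
$\partial_t\rho+\dv(\m(\rho)\nabla\Delta\rho)=0$ on a torus of any dimension. The mobility $\m$ is not regularized and need not be concave.
If $\m$ degenerates like a power $n\in(\frac12,3)$, then WED minimizers converge strongly, along subsequences, to solutions that satisfy the energy dissipation \emph{equality}.
The proof rests on a chain rule for the Dirichlet energy and on Bernis' inequality, which we establish in its optimal range in every dimension.
Convergence to weak solutions also holds for strictly concave mobilities, and in one dimension for every degeneracy exponent. In higher dimensions it can fail for $n\ge4$.
For concave mobilities we derive the exact Euler--Lagrange equation and obtain two time derivatives of the minimizer.
\end{abstract}

\maketitle

\section{Introduction}

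\subsection{The PDE}
We are concerned with variational approximations of
\begin{equation}\label{eq:pde}
\partial_t\rho+\dv\big(\m(\rho)\nabla\Delta\rho\big)=0
\end{equation}
on $\T=(\R/\mathbb Z)^d$, $d\ge1$. The unknown takes values in a closed interval $I$. The mobility $\m$ is always assumed to be continuous on $I$, positive in the interior $I^\circ$, and zero on $\partial I$. There are two settings.
\begin{itemize}
\item \emph{Thin film:} $I=[0,\infty)$, and $\m(r)=o(r^{2+2/d})$ as $r\to\infty$. We put $\kappa=0$.
\item \emph{Cahn--Hilliard:} $I=[0,1]$. We put $\kappa=1$.
\end{itemize}
With $\ell(r):=r(1-\kappa r)$, the model examples are $\m=\ell^n$. For thin films, $n=1$, $2$ and $3$ correspond to Hele-Shaw flow, Navier slip and no slip. Weak solutions have been constructed by parabolic regularization \cite{BF,EG,DGG}, through obstacle problems \cite{G2} and, for concave $\m$, by minimizing movements \cite{LMS}.

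\subsection{WED regularization of gradient flows}
Formally, \eqref{eq:pde} is a gradient flow, with energy and kinetic energy
\[
\E(\rho)=\frac12\int_\T|\nabla\rho|^2\dd x,\qquad
\K(\rho,w)=\frac12\int_\T\frac{|w|^2}{\m(\rho)}\dd x,
\qquad\text{where }\partial_t\rho+\dv w=0.
\]
Fix an $I$-valued datum $\bar\rho_0$ of mass $M\in I^\circ$ and energy $E_0<\infty$. The WED method consists in minimizing
\[
\W^\eps(\rho,w)=\int_0^\infty e^{-t/\eps}\Big[\K(\rho_t,w_t)+\frac1\eps\E(\rho_t)\Big]\dd t
\]
over all admissible pairs starting at $\bar\rho_0$ (see Section~\ref{sec:wed}), and then letting $\eps\searrow0$. The method goes back to Ilmanen \cite{Il}. General theories are available for gradient flows in Hilbert spaces \cite{MS} and in metric spaces \cite{RSSS}.

\subsection{Motivation for this work}
Matthes and Pazukhina \cite{MP} were the first to apply WED to \eqref{eq:pde}. For $d=1$ and linear or uniformly concave $\m$, they derive an Euler--Lagrange equation and prove convergence to a weak solution. They leave three problems open.

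First, for nonlinear $\m$ they have to replace $\m$ in $\K$ by $\m+\mu$, with $\eps=o(\mu^3)$, and they obtain no second time derivative of the minimizer.

Second, they point out that a chain rule for $\E$ is missing. The same obstacle is noted in \cite{GHL}. There and in \cite{HHL}, energy dissipation \emph{inequalities} are proved for limits of minimizing movements with concave mobility.

Third, their analysis needs concavity, which excludes all $n>1$. Without it, $\W^\eps$ is not convex and the compactness estimate by the heat flow is lost. Work on this case is announced in \cite{MP}; we have not seen it. A time-discrete scheme for superlinear mobilities in one dimension is studied in \cite{GJL}.

We address all three problems, for the unmodified functional and in every dimension.

\subsection{Weak solutions}
Let $\mathfrak F$ be the set of functions $F$ on $I$ with $F'\in C_c^\infty(I^\circ)$. We write $\rho\in H^k_\circ$ if $\rho\in H^1(\T)$ and $F(\rho)\in H^k(\T)$ for all $F\in\mathfrak F$. For a compact interval $J\subset I^\circ$, the derivatives of $\rho$ on $\{\rho\in J\}$ are then defined as those of $F(\rho)$, for any $F\in\mathfrak F$ that is the identity on $J$. This is consistent because Sobolev derivatives are local. We also set
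\[
v=w/\m(\rho),\qquad z=w/\sqrt{\m(\rho)},
\]
both being zero where $\m(\rho)=0$. A \emph{weak solution} is an admissible pair $(\rho,w)$ with $\int_0^T(\K+\E)\dd t<\infty$ for all $T$, such that for a.e.\ $t$ we have $\rho_t\in H^2_\circ$ and
\begin{equation}\label{eq:weak}
\int_\T\Big[\chi(\rho_t)\,v_t\cdot\xi+\Delta\rho_t\,\dv\big(\chi(\rho_t)\xi\big)\Big]\dd x=0
\quad\text{for all }\chi\in C_c^\infty(I^\circ),\ \xi\in C^\infty(\T;\R^d).
\end{equation}
If $\rho_t\in H^3_\circ$, this means $w=\m(\rho)\nabla\Delta\rho$ on $\{\rho\in I^\circ\}$, as in \cite{BF}.

\subsection{Main results}
Given exponents $n_0,n_1$, let $\omega(r)=r^{n_0}(1+r)^{n_1-n_0}$ for thin films, and $\omega(r)=r^{n_0}(1-r)^{n_1}$ for Cahn--Hilliard. We use three alternative hypotheses.
\begin{enumerate}
\item[(A)] $c\,\omega\le\m\le C\omega$ for some $n_0,n_1\in(\frac12,3)$. If $d=1$, this is only required on each bounded subset of $I$.
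\item[(B)] $\m\in C^2(I^\circ)$ and $\m''<0$.
\item[(C)] $d=1$, $\m$ is locally Lipschitz in $I^\circ$, and $\ell\,|\m'|\le C\m$.
\end{enumerate}
The first theorem solves the first of the problems above.

\begin{theorem}\label{thm:EL}
For each $\eps>0$, the functional $\W^\eps$ has a minimizer $(\rho,w)$. Suppose that $\m(r)=r$, or that \textup{(B)} holds and $|\m'|+\m|\m''|$ is bounded. Then the minimizer is unique,
\[
\rho\in L^2_\loc\big((0,\infty);H^2(\T)\big)\cap W^{2,1}_\loc\big((0,\infty);W^{2,\infty}(\T)^*\big),
\]
the fields $\m'(\rho)\,w\otimes v$ and
$R:=\m''(\rho)\big(\frac12(w\cdot v)\nabla\rho-(w\cdot\nabla\rho)\,v\big)$
are locally integrable, and
\begin{equation}\label{eq:EL}
\eps\Big[\partial_tw+\dv\big(\m'(\rho)\,w\otimes v\big)+R\Big]
=w-\nabla\big(\m(\rho)\Delta\rho\big)+\Delta\rho\,\nabla\m(\rho)
\end{equation}
in the sense of distributions on $(0,\infty)\times\T$.
\end{theorem}

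The next two theorems describe the limit $\eps\searrow0$.

\begin{theorem}\label{thm:limit}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Every sequence of minimizers $(\rho^\eps,w^\eps)$ with $\eps\searrow0$ has a subsequence along which $\rho^\eps_t\to\rho_t$ narrowly, locally uniformly in $t\ge0$, and $w^\eps\rightharpoonup w$ in $L^1_\loc$. The limit is a weak solution with $\rho_0=\bar\rho_0$ and
\begin{equation}\label{eq:EDI}
\E(\rho_T)+\int_0^T\!\!\int_\T\frac{|w|^2}{\m(\rho)}\dd x\dd t\le E_0\qquad\text{for all }T\ge0.
\end{equation}
If $\m$ is linear or satisfies \textup{(B)}, then $\rho^\eps\to\rho$ weakly in $L^2_\loc((0,\infty);H^2)$ and strongly in $L^2_\loc((0,\infty);H^1)$. If such an $\m$ is Lipschitz, then \eqref{eq:weak} also holds with $\m$ in place of $\chi$.
\end{theorem}

For $\rho\in H^3_\circ$, define
\[
\D(\rho)=\int_{\{\rho\in I^\circ\}}\m(\rho)|\nabla\Delta\rho|^2\dd x,\qquad
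\B(\rho)=\int_{\{\rho\in I^\circ\}}\omega(\rho)\Big(\frac{|\nabla\rho|^6}{\ell(\rho)^4}+\frac{|\nabla\rho|^2|D^2\rho|^2}{\ell(\rho)^2}\Big)\dd x .
\]
Otherwise both quantities are $+\infty$.

\begin{theorem}\label{thm:EDE}
Under \textup{(A)}, the limit in Theorem~\ref{thm:limit} satisfies $\int_0^\infty\B(\rho_t)\dd t<\infty$ and
\[
\E(\rho_T)+\int_0^T\D(\rho_t)\dd t=E_0\qquad\text{for all }T\ge0 .
\]
Moreover, $\rho^\eps\to\rho$ strongly in $L^2(0,T;H^1)$ and $z^\eps\to z$ strongly in $L^2((0,T)\times\T)$, for every $T$.
\end{theorem}

For the model mobilities, Theorem~\ref{thm:limit} covers the following exponents.
\begin{center}
\begin{tabular}{l|c|c}
 & $d=1$ & $d\ge2$\\ \hline
$\m(r)=r^n$ & $0<n<4$ & $0<n<2+2/d$\\
$\m(r)=r^n(1-r)^n$ & all $n>0$ & $0<n<3$
\end{tabular}
\end{center}
Within these ranges, Theorem~\ref{thm:EDE} applies whenever $\frac12<n<3$. For $d\ge2$, some upper bound on the degeneracy is unavoidable.

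\begin{proposition}\label{prp:no}
Let $d\ge2$, and let $\m$ be bounded with $\m(r)\le Cr^4$. Then there is a datum of finite energy for which no weak solution exists.
\end{proposition}

The key to Theorem~\ref{thm:EDE} is the following inequality.

\begin{theorem}\label{thm:bernis}
Let $d\ge1$ and $n_0,n_1\in(\frac12,3)$. There is a constant $C$ such that, for all smooth $u:\T\to I^\circ$ and all continuous $a:\T\to[0,\infty)$,
\[
\B(u)\le C\int_\T\omega(u)\,|\nabla\Delta u-a\nabla u|^2\dd x .
\]
For $\omega(r)=r^n$ and $a=0$, the inequality fails if $0<n\le\frac12$ or $n\ge3$.
\end{theorem}

For $\omega(r)=r^n$, $a=0$ and $d=1$, this is due to Bernis \cite{Be}. In higher dimensions, Gr\"un \cite{G1} proved it for $2-\sqrt{8/(8+d)}<n<3$; see also \cite[Theorem~A.3]{DF}, and \cite{LN} for non-Newtonian versions. That range excludes the linear mobility.

\begin{remark}
Some cases remain open. We do not decide convergence for $d\ge2$ and degeneracy exponents in $[3,4)$, nor equality in \eqref{eq:EDI} outside of \textup{(A)}. The growth condition $\m=o(r^{2+2/d})$ is used for the compactness of fluxes. It admits $r^3+r^2$ for $d=1$, but not for $d=2$.
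\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:wed} contains the existence of minimizers and the general estimates. Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C} treat (A), (B) and (C), and the last of them ends with the proof of Proposition~\ref{prp:no}. Theorem~\ref{thm:bernis} is proved in Appendix~\ref{app:bernis}. Appendix~\ref{app:obstacle} supplies the comparison curves used in Section~\ref{sec:A}.

\subsection{Notation}
We write $\|\cdot\|_p$ for $L^p$-norms, $\iint$ for space-time integrals, and $\G^\sigma$ for the heat kernel on $\T$ at time $\sigma$. Along a given curve, $\K_t$ and $\E_t$ are the values of $\K$ and $\E$ at time $t$. We fix cut-offs $\chi_k\in C_c^\infty(I^\circ;[0,1])$ with $\ell|\chi_k'|+\ell^2|\chi_k''|\le C$, which equal $1$ on any given compact subset of $I^\circ$ once $k$ is large.

\section{The WED method with general mobility}\label{sec:wed}

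\subsection{WED functional}
Let $\M$ be the set of non-negative measures of mass $M$ on $\T$. In the Cahn--Hilliard case, we require a density bounded by $1$. With the bounded Lipschitz distance $\BL$, the space $\M$ is compact. We set $\E=+\infty$ outside of $H^1$, so that $\E$ is lower semi-continuous. We set $\K(\rho,w)=+\infty$ unless $\rho$ has a density and $w=0$ a.e.\ on $\{\m(\rho)=0\}$; that set does not contribute to $\K$.

A pair $(\rho,w)$ is \emph{admissible} if $\rho:[0,\infty)\to\M$ is continuous, $w\in L^1((0,T)\times\T;\R^d)$ for all $T$, and $\partial_t\rho+\dv w=0$ in distributions. If in addition $\rho\in L^p(0,T;W^{1,p})$ and $w\in L^{p'}((0,T)\times\T)$ for some $p\in(1,\infty)$, then mollification in space gives
\begin{equation}\label{eq:renorm}
\partial_tF(\rho)+\dv\big(F'(\rho)w\big)=F''(\rho)\,\nabla\rho\cdot w
\end{equation}
for all $F\in C^2(I)$ with bounded $F'$ and $F''$.

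For $\sigma\in\M$, let $V^\eps(\sigma)$ be the infimum of $\W^\eps$ over admissible pairs with $\rho_0=\sigma$. Constant curves show that $0\le V^\eps\le\E$. We put $S^\eps:=(\E-V^\eps)/\eps\ge0$ wherever $V^\eps$ is finite.

\subsection{Existence of minimizers}
\begin{lemma}\label{lem:cpt}
Let $(\rho^k,w^k)$ be admissible, with $\sup_k\int_0^T(\K^k_t+\E^k_t)\dd t<\infty$ for each $T$. Along a subsequence, $\rho^k_t\to\rho_t$ in $\M$ locally uniformly in $t$, and on each $(0,T)\times\T$,
\[
\rho^k\to\rho,\quad \sqrt{\m(\rho^k)}\to\sqrt{\m(\rho)},\quad z^k\rightharpoonup\tilde z\quad\text{in }L^2,
\qquad w^k\rightharpoonup w:=\sqrt{\m(\rho)}\,\tilde z\quad\text{in }L^1 .
\]
The limit is admissible, and $z=\tilde z\,\one_{\{\rho\in I^\circ\}}$. In particular, $\W^\eps$ and $\int_0^T\K_t\dd t$ are lower semi-continuous along the subsequence.
\end{lemma}
\begin{proof}
The Gagliardo--Nirenberg inequality gives
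\begin{equation}\label{eq:GN}
\int_\T\sigma^{2+2/d}\dd x\le C\big(1+\E(\sigma)\big)\qquad\text{for }\sigma\in\M .
\end{equation}
Hence the functions $\m(\rho^k)$ are equi-integrable on $(0,T)\times\T$. Since
\begin{equation}\label{eq:equi}
\BL(\rho^k_s,\rho^k_t)^2\le\int_s^t2\K^k_r\dd r\,\int_s^t\!\!\int_\T\m(\rho^k)\dd x\dd r ,
\end{equation}
the Arzel\`a--Ascoli theorem applies. Ehrling's lemma and the bound in $L^2(0,T;H^1)$ give convergence in $L^2$. Vitali's theorem gives the convergence of $\sqrt{\m(\rho^k)}$. The rest follows from weak compactness of $z^k$ and from Fatou's lemma for $\E$.
\end{proof}

By the direct method, $V^\eps(\sigma)$ is attained whenever it is finite. This is the first claim of Theorem~\ref{thm:EL}. The lemma also shows that $V^\eps$ is lower semi-continuous on $\M$.

\subsection{General a priori estimates}
The following identities are those of \cite{RSSS}. They need no metric.

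\begin{proposition}\label{prp:DP}
Every minimizer starting at $\bar\rho_0$ satisfies $S^\eps(\rho_t)=\K_t$ for a.e.\ $t$, and
\begin{equation}\label{eq:fund}
V^\eps(\rho_T)+2\int_0^T\K_t\dd t=V^\eps(\bar\rho_0)\le E_0\qquad\text{for all }T\ge0 .
\end{equation}
In particular, $\E_t\le E_0+\eps\K_t$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
By concatenation, every admissible $(\gamma,y)$ satisfies
\[
V^\eps(\gamma_0)\le\int_0^he^{-s/\eps}\big[\K(\gamma_s,y_s)+\eps^{-1}\E(\gamma_s)\big]\dd s+e^{-h/\eps}V^\eps(\gamma_h),
\]
and equality holds for minimizers. Hence $V(t):=V^\eps(\rho_t)$ is locally absolutely continuous, with $-\dot V=\K_t+S^\eps(\rho_t)$. Apply the inequality to $(\rho_{t+\lambda s},\lambda w_{t+\lambda s})$, divide by $h$, and let $h\searrow0$. For a.e.\ $t$ and all $\lambda>0$, we get
\[
0\le\lambda^2\K_t+S^\eps(\rho_t)+\lambda\dot V(t)=(\lambda-1)\big(\lambda\K_t-S^\eps(\rho_t)\big).
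\]
This forces $S^\eps(\rho_t)=\K_t$.
\end{proof}

\begin{corollary}\label{cor:lim}
Every sequence of minimizers with $\eps\searrow0$ has a subsequence that converges in the sense of Lemma~\ref{lem:cpt}. The limit satisfies $\E(\rho_T)\le\liminf V^\eps(\rho^\eps_T)$ for every $T$, and \eqref{eq:EDI}.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:cpt} applies by Proposition~\ref{prp:DP}. Since $V^\eps(\rho_t^\eps)=\E^\eps_t-\eps\K^\eps_t$ is non-increasing,
\[
V^\eps(\rho^\eps_T)\ge\frac1h\int_T^{T+h}\E^\eps_t\dd t-\frac{\eps E_0}{2h}.
\]
Let $\eps\searrow0$ and then $h\searrow0$, using the lower semi-continuity of $\E$. Then \eqref{eq:EDI} follows from \eqref{eq:fund}.
\end{proof}

From now on, $\eps\searrow0$ refers to this subsequence. It remains to identify the limit flux.

\section{Exponents between $\frac12$ and $3$ --- energy equality}\label{sec:A}

We assume (A). If $d=1$, all densities in this section have bounded energy and are therefore uniformly bounded. So in every case $\m$ and $\omega$ are comparable on their range. For $F\in\mathfrak F$ and $\rho\in H^3_\circ$, we have
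\begin{equation}\label{eq:comp}
\begin{split}
\Delta F(\rho)&=F'\Delta\rho+F''|\nabla\rho|^2,\\
\nabla\Delta F(\rho)&=F'\nabla\Delta\rho+F''\big(\Delta\rho\,\nabla\rho+2D^2\rho\,\nabla\rho\big)+F'''|\nabla\rho|^2\nabla\rho .
\end{split}
\end{equation}
Indeed, $F(\rho)=F(\tilde F(\rho))$ for a suitable monotone $\tilde F\in\mathfrak F$, and the usual composition rule applies to $\tilde F(\rho)\in H^3\cap L^\infty$.

\subsection{Chain rule}
\begin{proposition}\label{prp:chain}
Let $(\rho,w)$ be admissible, with $\sup_{t\le T}\E_t<\infty$ and
$\int_0^T\big[\K_t+\B(\rho_t)+\D(\rho_t)\big]\dd t<\infty$. Then
\[
\E(\rho_T)-\E(\rho_0)=-\int_0^T\!\!\int_{\{\rho\in I^\circ\}}w\cdot\nabla\Delta\rho\dd x\dd t .
\]
\end{proposition}
\begin{proof}
We first verify \eqref{eq:renorm}. If $\rho$ is bounded, take $p=2$. Otherwise take $p=n_1+2<6$. The bound on $\B$ controls $|\nabla\rho|^6$ on $\{\rho\le1\}$ and $\rho^{p-6}|\nabla\rho|^6$ on $\{\rho>1\}$. Poincar\'e's inequality in $L^6$ for $\max(\rho,1)^{p/6}$, whose mean is at most $1+M$, gives $\rho\in L^p$. By Young's inequality,
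\[
|\nabla\rho|^p\le\rho^{p-6}|\nabla\rho|^6+\rho^p,\qquad
|w|^{p'}\le|z|^2+\m(\rho)^{p/n_1}\le|z|^2+C(1+\rho^p).
\]
So $\nabla\rho\in L^p$ and $w\in L^{p'}$, and \eqref{eq:renorm} holds.

Let $F\in\mathfrak F$ and $U=F(\rho)$. By the energy bound, $U$ is continuous in time with values in $L^2$. On $(0,T)\times\T$, we have $\nabla U\in L^6$, and $\nabla\Delta U\in L^2$ by \eqref{eq:comp}. An integration by parts gives $\|\Delta U\|_3^2\le2\|\nabla U\|_6\|\nabla\Delta U\|_2$, so $\Delta U\in L^3$. In \eqref{eq:renorm}, we have $F'w\in L^2$ and $F''\nabla\rho\cdot w\in L^{3/2}$. We may therefore mollify \eqref{eq:renorm} in space, test with the mollification of $-\Delta U$, and pass to the limit. This gives
\[
\E(U_T)-\E(U_0)=-\iint w\cdot\big(F'\nabla\Delta U+F''\Delta U\,\nabla\rho\big).
\]
Now take $F'=\chi_k$. By \eqref{eq:comp}, the integrand differs from $\chi_k(\rho)^2\,w\cdot\nabla\Delta\rho$ by at most
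\[
C\,|z|\sqrt{\omega(\rho)}\Big(\frac{|\nabla\rho||D^2\rho|}{\ell(\rho)}+\frac{|\nabla\rho|^3}{\ell(\rho)^2}\Big)\one_{\{\rho\in I^\circ,\ \chi_k(\rho)\ne1\}} .
\]
This tends to zero in $L^1$ by dominated convergence. Finally, $\E(U_t)\to\E(\rho_t)$ for every $t$, since $\nabla\rho_t=0$ a.e.\ on $\{\rho_t\in\partial I\}$.
\end{proof}

\subsection{Compactness estimate}
The next result replaces the heat flow estimate of \cite{MP}.

\begin{proposition}\label{prp:slope}
There is $c>0$ such that, whenever $\eps_k\searrow0$, $\sigma_k\to\sigma$ in $\M$ and $\E(\sigma_k)\le E_0+1$,
\[
\liminf_{k\to\infty}S^{\eps_k}(\sigma_k)\ge\max\big\{\tfrac12\D(\sigma),\,c\,\B(\sigma)\big\}.
\]
\end{proposition}

We bound $V^\eps$ from above by means of solutions to a non-degenerate obstacle problem. The combination of obstacle problems with Bernis' inequality is an idea of Gr\"un \cite{G2}. Let $J\subset I^\circ$ be a compact interval with $M$ in its interior. Call $(u,\mu)\in H^1\times H^1$ a \emph{$J$-pair} if $u$ minimizes $y\mapsto\E(y)-\int\mu y$ among all $J$-valued functions $y$ of mass $M$. We say that intervals $J_k$ \emph{exhaust} $I^\circ$ if each compact subset of $I^\circ$ lies in $J_k$ for all large $k$.

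\begin{lemma}\label{lem:lsc}
Let $(u_k,\mu_k)$ be $J_k$-pairs, where the $J_k$ exhaust $I^\circ$. If $u_k\to\sigma$ in $\M$ and $\E(u_k)\le E_0+1$, then
\[
\liminf_{k\to\infty}\int_\T\m(u_k)|\nabla\mu_k|^2\dd x\ge\max\big\{\D(\sigma),\,c\,\B(\sigma)\big\}.
\]
\end{lemma}
\begin{proof}
\emph{Smoothing a $J$-pair $(u,\mu)$.} The minimal value in the definition is a finite convex function of the prescribed mass, on $J$. Add a subgradient at $M$ to $\mu$. Then $u$ is a minimizer among all $J$-valued $y$, of any mass. Hence $u$ also minimizes $\frac12\|y\|_{H^1}^2-\int fy$ in that class, where $f=\mu+u$.

Let $J'$ be a compact interval in the interior of $J$. Choose a convex $\Phi\in C(J)$ that is smooth in the interior and vanishes on $J'$, with $\Phi'$ unbounded at both endpoints. Let $f_j$ be smooth with $f_j\to f$ in $H^1$. The equation
\[
-\Delta y_j+y_j+j^{-1}\Phi'(y_j)=f_j
\]
has constant sub- and supersolutions. So it has a smooth solution with values in the interior of $J$. This solution minimizes $\frac12\|y\|_{H^1}^2+\int(j^{-1}\Phi(y)-f_jy)$. Since $\Phi$ is bounded, uniform convexity gives $y_j\to u$ in $H^1$. The function $a_j=j^{-1}\Phi''(y_j)\ge0$ vanishes on $\{y_j\in J'\}$, and
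\[
\nabla\Delta y_j-a_j\nabla y_j=\nabla y_j-\nabla f_j\to-\nabla\mu\quad\text{in }L^2 .
\]

\emph{Passage to the limit.} We may assume that the limes inferior in the lemma is a finite limit $L$. By the first step, there are smooth $y_k\to\sigma$ in $L^2$ with bounded energy, and functions $a_k\ge0$, such that
\[
\limsup_{k\to\infty}\int_\T\m(y_k)|\nabla\Delta y_k-a_k\nabla y_k|^2\dd x\le L .
\]
Here $a_k=0$ on $\{y_k\in J_k'\}$, and the $J_k'$ exhaust $I^\circ$. Theorem~\ref{thm:bernis} gives $\limsup\B(y_k)\le CL$. By \eqref{eq:comp}, $F(y_k)$ is bounded in $H^3$ for each $F\in\mathfrak F$. It therefore converges to $F(\sigma)$ weakly in $H^3$ and strongly in $H^2$, and $\sigma\in H^3_\circ$.

Fix $j$, and let $F$ be the identity on $\supp\chi_j$. Then
\[
\chi_j(y_k)\sqrt{\m(y_k)}\,\nabla\Delta F(y_k)\rightharpoonup\chi_j(\sigma)\sqrt{\m(\sigma)}\,\nabla\Delta\sigma\quad\text{in }L^2,
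\]
so the squared norm of the limit is at most $L$. Along a subsequence, the integrand of $\B(y_k)$ times $\chi_j(y_k)$ converges a.e., and Fatou's lemma applies. Letting $j\to\infty$, we obtain $\D(\sigma)\le L$ and $\B(\sigma)\le CL$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:slope}]
As $V^\eps$ is lower semi-continuous, $\limsup_{\delta\searrow0}S^{\eps_k}(\G^\delta*\sigma_k)\le S^{\eps_k}(\sigma_k)$. We may thus assume that $\sigma_k$ takes values in a compact interval $J_k\subset I^\circ$, and that the $J_k$ exhaust $I^\circ$.

Lemma~\ref{lem:flow} provides admissible pairs $(u^k,-\m(u^k)\nabla\mu^k)$ starting at $\sigma_k$, such that $(u^k_t,\mu^k_t)$ is a $J_k$-pair for a.e.\ $t$, and
\[
\E(u^k_t)+\int_0^tD_k(r)\dd r\le\E(\sigma_k),\qquad D_k(t):=\int_\T\m(u^k_t)|\nabla\mu^k_t|^2\dd x .
\]
Their kinetic energy is $\frac12D_k$. Inserting them into $\W^{\eps_k}$ and using Fubini's theorem, we find
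\[
V^{\eps_k}(\sigma_k)\le\E(\sigma_k)-\frac12\int_0^\infty e^{-t/\eps_k}D_k(t)\dd t,
\quad\text{that is,}\quad
S^{\eps_k}(\sigma_k)\ge\frac12\int_0^\infty e^{-s}D_k(\eps_ks)\dd s .
\]
By \eqref{eq:GN} and \eqref{eq:equi}, $\BL(u^k_t,\sigma_k)\le C\sqrt t$. Hence $u^k_{\eps_ks}\to\sigma$ for each $s$. Now apply Fatou's lemma and Lemma~\ref{lem:lsc}.
\end{proof}

\subsection{Limit of vanishing regularization}
\begin{proof}[Proof of Theorem~\ref{thm:EDE}, and of Theorem~\ref{thm:limit} under \textup{(A)}]
For a.e.\ $t$, we have $\K^\eps_t=S^\eps(\rho^\eps_t)$ and $\E^\eps_t\le E_0+\eps\K^\eps_t$ for all $\eps$ in the sequence. So Proposition~\ref{prp:slope} applies along any subsequence on which $\K_t^\eps$ is bounded, and gives
\[
\liminf_{\eps\searrow0}\K^\eps_t\ge\max\{\tfrac12\D(\rho_t),\,c\,\B(\rho_t)\}.
\]
By Fatou's lemma, $\B(\rho_t)$ and $\D(\rho_t)$ are integrable over $(0,\infty)$. In \eqref{eq:fund}, bound one copy of $\int\K^\eps_t$ from below in this way, and the other by Lemma~\ref{lem:cpt}. With Corollary~\ref{cor:lim}, we get
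\[
\E(\rho_T)+\int_0^T\big[\K_t+\tfrac12\D(\rho_t)\big]\dd t\le E_0 .
\]
By Proposition~\ref{prp:chain}, this says that
\[
\int_0^T\!\!\int_{\{\rho\in I^\circ\}}\frac{|w-\m(\rho)\nabla\Delta\rho|^2}{2\m(\rho)}\dd x\dd t\le0 .
\]
So $(\rho,w)$ is a weak solution with $2\K_t=\D(\rho_t)$, and the chain rule turns into the energy equality.

Consequently, neither term on the left of \eqref{eq:fund} can drop in the limit:
\[
V^\eps(\rho^\eps_T)\to\E(\rho_T),\qquad\int_0^T\K^\eps_t\dd t\to\int_0^T\K_t\dd t .
\]
The second statement and Lemma~\ref{lem:cpt} give $\tilde z=z$ and $z^\eps\to z$ strongly. The first, together with $\E^\eps_t=V^\eps(\rho^\eps_t)+\eps\K^\eps_t$, gives $\int_0^T\E^\eps_t\dd t\to\int_0^T\E_t\dd t$. This implies strong convergence in $L^2(0,T;H^1)$.
\end{proof}

\section{Concave mobility --- the Euler--Lagrange equation}\label{sec:B}

In this section, $\m$ is linear or satisfies (B). Then $\W^\eps$ is convex. The minimizer $(\rho,w)$ is unique, because $\E$ is strictly convex at fixed mass and $\K$ is strictly convex in $w$. Fix $0<\tau<T$. We write $C_*$ for constants that depend on $\tau$ and $T$, but are uniform for bounded $\eps$.

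\subsection{A priori estimates}
We perturb along the heat flow, as in \cite{MP}. Let $\Psi\in C_c^\infty((0,T+1);[0,1])$ equal $1$ on $[\tau,T]$. Put $\psi=\eps e^{t/\eps}\Psi^2$ and
\[
\rho^s_t=\G^{s\psi(t)}*\rho_t,\qquad w^s_t=\G^{s\psi(t)}*w_t-s\psi'(t)\nabla\rho^s_t .
\]
These pairs are admissible. Where $s\psi(t)>0$, they are smooth in $x$ and $\rho_t^s$ takes values in $I^\circ$. There we define
\[
\mathcal N^s_t=\int_\T\Big(\m(\rho^s)|\nabla v^s|^2+\frac12|\m''(\rho^s)|\,|v^s|^2|\nabla\rho^s|^2\Big)\dd x .
\]

\begin{proposition}\label{prp:heat}
As $s\searrow0$, we have $\rho^s\to\rho$ in $L^2(0,T+1;H^1)$ and $z^s\to z$ in $L^2((0,T+1)\times\T)$. Along some sequence $s\searrow0$,
\begin{equation}\label{eq:heat}
\W^\eps(\rho^s,w^s)\le\W^\eps(\rho,w)+C_*s,\qquad
\int_\tau^T\big(\|\Delta\rho^s_t\|_2^2+\eps\mathcal N^s_t\big)\dd t\le C_* .
\end{equation}
In particular, $\int_\tau^T\|\Delta\rho_t\|_2^2\dd t\le C_*$.
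\end{proposition}
\begin{proof}
For smooth $u>0$, integration of $\dv(|\nabla u|^2\nabla u/u)$ gives the Lions--Villani inequality \cite{LV}
\begin{equation}\label{eq:LV}
\int_\T\frac{|\nabla u|^4}{u^2}\dd x\le9\|\Delta u\|_2^2 .
\end{equation}
By concavity, $1/\m(r)\le C(1+1/r)$ for thin films, and $1/\m(r)\le C(1/r+1/(1-r))$ for Cahn--Hilliard. So for smooth $I^\circ$-valued $u$,
\begin{equation}\label{eq:fisher}
\int_\T\frac{|\nabla u|^2}{\m(u)}\dd x\le C\big(\E(u)+\|\Delta u\|_2\big).
\end{equation}
By Jensen's inequality, convolving both arguments does not increase $\K$. Moreover, $\|\Delta\rho^s_t\|_2^2\le\E_t/(s\psi)$ and $|\psi'|^2\le C_\eps\psi$. With \eqref{eq:fisher}, this gives
\[
\sqrt{\K^s_t}\le\sqrt{\K_t}+C_\eps\, s^{3/4}\sqrt{1+\E_t}\qquad\text{for }s\le1 .
\]
Together with Lemma~\ref{lem:cpt}, this shows $z^s\to z$ strongly. The convergence of $\rho^s$ is clear.

For $s>0$, we have $\partial_s\rho^s=\psi\Delta\rho^s$ and $\partial_sw^s=\psi\Delta w^s-\psi'\nabla\rho^s$. Integrating by parts (compare \cite{CLSS}), we find
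\[
-\partial_s\Big[e^{-t/\eps}\big(\K^s_t+\eps^{-1}\E^s_t\big)\Big]
=\Psi^2\big(\|\Delta\rho^s_t\|_2^2+\eps\mathcal N^s_t\big)+\Psi(\Psi+2\eps\Psi')\int_\T v^s\cdot\nabla\rho^s\dd x .
\]
By \eqref{eq:fisher} and Young's inequality, the last term is bounded in modulus by $\frac12\Psi^2\|\Delta\rho^s_t\|_2^2+C_*(1+\K^s_t+\E^s_t)$. Integrate in $s$ and $t$, and use Proposition~\ref{prp:DP}. For small $s$, we obtain
\[
0\le\W^\eps(\rho^s,w^s)-\W^\eps(\rho,w)\le C_*s-\int_0^s\!\!\int_\tau^T\Big(\frac12\|\Delta\rho^r_t\|_2^2+\eps\mathcal N^r_t\Big)\dd t\dd r .
\]
This implies \eqref{eq:heat}.
\end{proof}

\subsection{Euler--Lagrange equation}
We first derive the equation away from $\partial I$. Below, $\m$, $\chi$ and their derivatives are evaluated at the density.

\begin{proposition}\label{prp:ren}
Assume \textup{(B)}. There is $q\in L^2((\tau,T)\times\T)$ with
\begin{equation}\label{eq:q}
\eps\int_\tau^T\!\!\int_\T\big(q^2+|\m''||v|^2|\nabla\rho|^2\big)\dd x\dd t\le C_*
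\end{equation}
such that, for all $\chi\in C_c^2(I^\circ)$ and $\xi\in C_c^\infty((\tau,T)\times\T;\R^d)$,
\begin{multline}\label{eq:ren}
\iint\Big[\chi\,w\cdot\xi+\Delta\rho\,\dv(\chi\m\,\xi)\Big]\\
+\eps\iint\Big[\chi\big(w\cdot\partial_t\xi+\m'\,(w\otimes v):\nabla\xi-R\cdot\xi\big)-\chi'\m\,q\,z\cdot\xi\Big]=0 .
\end{multline}
\end{proposition}

The idea is to vary the smooth almost-minimizers $(\rho^s,w^s)$ instead of the minimizer. This takes the place of the viscous flows used in \cite{LMS,MP}. Let $s$ run through the sequence from Proposition~\ref{prp:heat}.

\begin{lemma}\label{lem:curl}
For $\tilde\chi\in C_c^\infty(I^\circ)$, we have $\tilde\chi(\rho^s)(\partial_jv^s_i-\partial_iv^s_j)\rightharpoonup0$ in $L^2((\tau,T)\times\T)$.
\end{lemma}
\begin{proof}
These functions are bounded in $L^2$ by \eqref{eq:heat}. Let $(A_{ij})$ be an antisymmetric matrix of test functions, and put $y_i=\sum_j\partial_j(\tilde\chi(\rho)A_{ij})$. The field $y\in L^2$ is divergence free and vanishes unless $\rho\in\supp\tilde\chi$. Comparison with $(\rho,w+he^{t/\eps}y)$, for $h\to0$, gives $\iint v\cdot y=0$. Hence
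\[
\iint\tilde\chi(\rho^s)\sum_{i,j}A_{ij}\,\partial_jv^s_i=-\iint\sum_{i,j}v^s_i\,\partial_j\big(\tilde\chi(\rho^s)A_{ij}\big)\to-\iint v\cdot y=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:ren}]
Put $g=\chi\m$ and $\zeta=\eps e^{t/\eps}g(\rho^s)\xi$. For fixed $\Lambda>0$, consider
\[
(\rho^s+h\dv\zeta,\ w^s-h\,\partial_t\zeta),\qquad h=\pm\Lambda s .
\]
This differs from $(\rho^s,w^s)$ only on $Z=\{\rho^s\in\supp\chi\}\cap\supp\xi$. Since $|\nabla\G^\sigma|\le\sigma^{-3/4}\G^\sigma+C$ for small $\sigma$, we have $|\nabla\rho^s|\le Cs^{-3/4}$ on $Z$. So $h\dv\zeta\to0$ uniformly. For small $s$, the new pair is therefore admissible, and its density on $Z$ stays in a fixed compact subset of $I^\circ$.

The second order remainder in the Taylor expansion of $\W^\eps$ is at most
\begin{multline*}
Ch^2\iint_Z\big(|\nabla\dv\zeta|^2+|\partial_t\zeta|^2+|w^s|^2|\dv\zeta|^2\big)\\
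\le Ch^2\iint_Z\big(1+|D^2\rho^s|^2+|\nabla\rho^s|^4+|\nabla v^s|^2+|v^s|^2(1+|\nabla\rho^s|^2)\big)\le Ch^2 .
\end{multline*}
Here we used $\partial_t\rho^s=-\dv w^s$, then \eqref{eq:heat}, \eqref{eq:LV} and $\m''<0$. The constants may depend on $\eps$, but not on $s$. Let $\delta_s$ be the first variation. Minimality and \eqref{eq:heat} give $0\le C_*s+h\delta_s+Ch^2$ for both signs of $h$. Hence $\limsup|\delta_s|\le C_*/\Lambda$ for every $\Lambda$, that is, $\delta_s\to0$.

Omitting the index $s$ on the right-hand side, we have
\[
-\delta_s=\iint\Big[\chi\,w\cdot\xi+\Delta\rho\,\dv(g\xi)\Big]+\eps\iint\Big[v\cdot\partial_t(g\xi)+\tfrac12\m'|v|^2\dv(g\xi)\Big].
\]
Insert $\partial_tg=-\chi\m'\dv w-\chi'\m\,(\m\dv v+\m'v\cdot\nabla\rho)$. Integrate by parts in the term containing $\dv w$ and in the last term. The two contributions with $\chi'\m'$ cancel, and the second integral becomes
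\[
\iint\Big[\chi\big(w\cdot\partial_t\xi+\m'(w\otimes v):\nabla\xi-R\cdot\xi\big)-\chi'\m\,(\dv v)\,w\cdot\xi+\chi\m'\sum_{i,j}\xi_iw_j(\partial_jv_i-\partial_iv_j)\Big].
\]
Along a subsequence, $\sqrt{\m(\rho^s)}\,\dv v^s\rightharpoonup q$ in $L^2$, and $\rho^s$, $\nabla\rho^s$, $z^s$ converge a.e. Then \eqref{eq:q} follows from \eqref{eq:heat} and Fatou's lemma. Moreover, $\Delta\rho^s$ and $\tilde\chi(\rho^s)\,v^s\otimes\nabla\rho^s$ converge weakly in $L^2$ to the corresponding expressions in $\rho$ and $v$. Every term of $\delta_s$ is now the integral of a weakly convergent factor times a strongly convergent one. The last term disappears by Lemma~\ref{lem:curl}, and \eqref{eq:ren} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
Assume (B) and that $|\m'|+\m|\m''|$ is bounded. Then
\[
|\m'\,w\otimes v|\le C|z|^2,\qquad|R|\le C|z|\sqrt{|\m''|}\,|v||\nabla\rho| ,
\]
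and both are integrable by \eqref{eq:q}. Since $\m\le C\ell$, the functions $\chi_k'\m$ are uniformly bounded and tend to zero pointwise. Taking $\chi=\chi_k$ in \eqref{eq:ren}, we obtain \eqref{eq:EL} by dominated convergence.

For $\m(r)=r$, we use the push-forward, as in \cite[Section~3.1]{MP}. With $\Xi=\eps e^{t/\eps}\xi$ and $X=\mathrm{id}+h\Xi$, define an admissible pair by
\[
\tilde\rho\circ X=\frac{\rho}{\det DX},\qquad\tilde w\circ X=\frac{DX\,w+\rho\,\partial_tX}{\det DX}.
\]
Its kinetic energy is $\frac12\int|DX\,w+\rho\,\partial_tX|^2/\rho$, which has derivative $\int[(w\otimes v):\nabla\Xi+w\cdot\partial_t\Xi]$ at $h=0$. Since $\rho_t\in H^2$, its energy has derivative $\int\Delta\rho\,\dv(\rho\,\Xi)$. The second derivatives in $h$ are $O(1+\K_t+\E_t)$. So minimality gives \eqref{eq:EL}.

In both cases, taking the divergence of \eqref{eq:EL} expresses $\eps\,\partial_{tt}\rho$ through spatial derivatives, of order at most two, of functions in $L^1_\loc$. This proves the time regularity.
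\end{proof}

\subsection{Limit of vanishing regularization}
\begin{proof}[Proof of the remaining claims of Theorem~\ref{thm:limit} for linear $\m$ and under \textup{(B)}]
By Proposition~\ref{prp:heat}, $\rho^\eps$ is bounded in $L^2(\tau,T;H^2)$. It converges in $L^2$, hence weakly in $L^2(\tau,T;H^2)$ and strongly in $L^2(\tau,T;H^1)$.

The linear mobility satisfies (A), so in that case the limit is a weak solution. Under (B), the second line of \eqref{eq:ren} is $O(\sqrt\eps)$ for fixed $\chi$ and $\xi$, by \eqref{eq:fund} and \eqref{eq:q}. The first line passes to the limit. Replacing $\chi$ by $\chi/\m$ and localizing in time, we obtain \eqref{eq:weak}. If $\m$ is Lipschitz, use $\chi_k\m$ in \eqref{eq:weak} and let $k\to\infty$ as above.
\end{proof}

\section{Arbitrary exponents}\label{sec:C}

We assume (C), except in the last subsection. Let $(\rho,w)$ be the limit from Corollary~\ref{cor:lim}. Its energy is bounded, so $\rho$ is continuous in $(t,x)$. For the minimizers, we control the energy only on the set of \emph{good times} $G_\eps=\{t:\eps S^\eps(\rho^\eps_t)\le1\}$. By Proposition~\ref{prp:DP},
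\begin{equation}\label{eq:bad}
\E^\eps_t\le E_0+1\ \text{ on }G_\eps,\qquad\int_{(0,\infty)\setminus G_\eps}(1+\E^\eps_t)\dd t\le C\eps .
\end{equation}
By interpolation, $\|\rho^\eps_t-\rho_t\|_\infty\to0$ uniformly for good times in bounded intervals.

Fix $t_0>0$ and $x_0$ with $\rho(t_0,x_0)\in I^\circ$. Choose short open intervals $\Theta\ni t_0$ and $U\ni x_0$ with $\rho\in I^\circ$ on the closure of $\Theta\times U$. For small $\eps$, the values of $\rho^\eps$ on $(\Theta\cap G_\eps)\times U$ then lie in a fixed compact subset of $I^\circ$.

\subsection{Compactness estimate}
\begin{lemma}\label{lem:1d}
We have $\partial_x\rho^\eps\to\partial_x\rho$ in $L^2(\Theta\times U)$, and $\rho_t\in H^3(U)$ for a.e.\ $t\in\Theta$.
\end{lemma}
\begin{proof}
Fix $t\in\Theta$ and a subsequence along which $S^\eps(\rho^\eps_t)\le\Lambda$. For $\zeta\in C_c^\infty(U)$, put $N(\zeta)^2=\|\zeta\|_2^2+\eps\|\zeta''\|_2^2$. Suppose first that $N(\zeta)=\eps$, so that $\|\zeta'\|_\infty\le\sqrt\eps$. Let $\theta(r)=\min(r/\eps,1)$. For small $\eps$, the curve $r\mapsto\rho^\eps_t+\theta(r)\zeta'$ with flux $-\theta'\zeta$ is admissible. It gives
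\[
\E^\eps_t-\eps\Lambda\le V^\eps(\rho^\eps_t)\le\E^\eps_t+c_1\int_U\partial_x\rho^\eps_t\,\zeta''\dd x+\frac C\eps N(\zeta)^2,
\]
with an absolute constant $c_1>0$. By homogeneity, $|\int\partial_x\rho^\eps_t\,\zeta''|\le C(1+\Lambda)N(\zeta)$ for all $\zeta$. By the Riesz representation theorem, there are $g^\eps$, bounded in $L^2(U)$, such that $\partial_x\rho^\eps_t-\sqrt\eps\,g^\eps$ is bounded in $H^2(U)$. So $\partial_x\rho^\eps_t\to\partial_x\rho_t$ in $L^2(U)$ along the subsequence, and $\rho_t\in H^3(U)$.

By Fatou's lemma, such a subsequence exists for a.e.\ $t$. Furthermore, by dominated convergence, the times with $S^\eps(\rho^\eps_t)\le\Lambda$ contribute $o(1)$ to $\|\partial_x\rho^\eps-\partial_x\rho\|^2_{L^2(\Theta\times U)}$. By Proposition~\ref{prp:DP}, the other times contribute at most $C(\Lambda^{-1}+\eps)$. Let $\Lambda\to\infty$.
\end{proof}

\subsection{Limit of vanishing regularization}
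We use a variation in the mass variable. It preserves the constraint $\rho\in I$, and it can be frozen outside of the good times.

\begin{proof}[Proof of Theorem~\ref{thm:limit} under \textup{(C)}]
Define $u^\eps$ on $[0,\infty)\times\R$ by $\partial_xu^\eps=\rho^\eps$, $\partial_tu^\eps=-w^\eps$ and $\int_0^1u^\eps(0,x)\dd x=0$. Define $u$ likewise. Then $u^\eps\to u$ locally uniformly, and $u(t,\cdot)$ is strictly increasing on $U$. After shrinking $\Theta$, there is an open interval $Y\ni u(t_0,x_0)$ with the following property. For every $a\in C_c^\infty(Y)$, extended $M$-periodically, the functions $a(u^\eps(t,\cdot))$ are supported in $U+\mathbb Z$ for $t\in\Theta$ and small $\eps$. Fix such an $a$, fix $\phi\in C_c^\infty(\Theta)$, and let
\[
\psi(t)=\int_0^te^{r/\eps}\,\one_{G_\eps}(r)\,\phi(r)\dd r .
\]

\emph{The variation.} We omit the index $\eps$ in this step, and evaluate $a$ and its derivatives at $u$. For small $|s|$, put $\sigma=s\psi(t)$ and
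\[
\zeta=(1-\kappa\rho)\,a,\qquad X=x+\kappa\sigma a,\qquad\tilde u=u+\sigma a .
\]
Then $\partial_xX=1+\kappa\sigma a'\rho$, so $X$ is bi-Lipschitz in $x$. Define
\[
\rho^s\circ X=\frac{(1+\sigma a')\rho}{\partial_xX},\qquad
w^s\circ X=\frac{(1+\sigma a')\,w-s\psi'\zeta}{\partial_xX}.
\]
For a test function $\theta$, set $\tilde\theta=\theta(t,X)$. A change of variables gives
\[
\iint(\rho^s\partial_t\theta+w^s\partial_x\theta)=\iint(\partial_t\tilde\theta\,\partial_x\tilde u-\partial_x\tilde\theta\,\partial_t\tilde u)=0 .
\]
The last integral vanishes because $\tilde\theta$ is smooth if $\kappa=0$, while $\tilde\theta,\tilde u\in H^1_\loc$ if $\kappa=1$. Moreover, $1-\kappa\rho^s\circ X=(1-\kappa\rho)/\partial_xX$. So $(\rho^s,w^s)$ is admissible and starts at $\bar\rho_0$.

The quotient $\rho/(1-\kappa\rho)$ is multiplied by $1+\sigma a'$ under this variation. By (C), $\log\m(r)$ is a Lipschitz function of $\log(r/(1-\kappa r))$. Hence $\m(\rho^s\circ X)=(1+O(\sigma))\,\m(\rho)$. Where $\psi'\zeta\neq0$, the density lies in a fixed compact subset of $I^\circ$. Using \eqref{eq:GN} for the energy, we obtain
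\begin{align*}
\K^s_t&\le\K_t+C|\sigma|\K_t-s\psi'\int_\T v\zeta\dd x+O(s^2)(1+\K_t),\\
\E^s_t&=\frac12\int_\T\frac{|\partial_x(\rho^s\circ X)|^2}{\partial_xX}\dd x=\E_t+\sigma\mathcal A_t+O(s^2)(1+\E_t).
\end{align*}
Here $C$ is independent of $\eps$, and
\[
\mathcal A_t=\int_\T\Big[a'\big(1-\tfrac52\kappa\rho\big)(\partial_x\rho)^2+a''\rho\,\ell(\rho)\,\partial_x\rho\Big]\dd x,\qquad|\mathcal A_t|\le C(1+\E_t).
\]

\emph{The limit.} Put $\phi^\eps=\eps^{-1}e^{-t/\eps}\psi$, so that $|\phi^\eps|\le\|\phi\|_\infty$. Minimality, for both signs of $s$, and \eqref{eq:fund} give
\[
\Big|\int_{G_\eps}\phi\int_\T v^\eps\zeta^\eps\dd x\dd t-\int_0^\infty\phi^\eps\mathcal A^\eps_t\dd t\Big|\le C\eps .
\]
The first integral tends to $\iint\phi\,v\zeta$, because $z^\eps$ converges weakly to $z$ on $\Theta\times U$. In the second, $\phi^\eps\to\phi$ in $L^1$, and $\phi^\eps$ is exponentially small outside of $\Theta$. Also, $\mathcal A^\eps\to\mathcal A$ in $L^1(\Theta)$, by Lemma~\ref{lem:1d}, \eqref{eq:bad} and the uniform convergence at good times. Since $\rho_t\in H^3(U)$, integration by parts gives $\mathcal A_t=\int\partial_x\rho\,\partial_{xx}\zeta=\int\zeta\,\partial_{xxx}\rho$. Therefore
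\[
\iint\phi(t)\,a(u)\,(1-\kappa\rho)\,(v-\partial_{xxx}\rho)=0 .
\]
As $\phi$ and $a$ are arbitrary, and $u(t,\cdot)$ is a $C^1$-diffeomorphism on $U$, we conclude that $v=\partial_{xxx}\rho$ a.e.\ near $(t_0,x_0)$. Countably many such neighborhoods cover $\{t>0,\ \rho\in I^\circ\}$. So $\rho_t\in H^3_\circ$ for a.e.\ $t$, and \eqref{eq:weak} holds.
\end{proof}

\subsection{An obstruction in higher dimensions}
\begin{proof}[Proof of Proposition~\ref{prp:no}]
Let $(p_j)_{j\ge1}$ be dense in the two-dimensional torus $\T^2$. Points have zero capacity there. So there are $\varphi_j\in H^1(\T^2;[0,1])$ with $\varphi_j=1$ near $p_j$ and $\|\varphi_j\|_{H^1}\le\eta2^{-j}$. Let $\bar\rho_0$ be the multiple of $(1-\sum_j\varphi_j)_+$ with mass $M$, viewed as a function of the first two coordinates. For small $\eta$, it is $I$-valued. It has finite energy, and it vanishes on $O=O'\times(\R/\mathbb Z)^{d-2}$, where $O'\subset\T^2$ is open and dense.

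Suppose that $(\rho,w)$ is a weak solution. Since $\m$ is bounded, \eqref{eq:renorm} holds with $p=2$, and $\rho$ is continuous in time with values in $L^2$. For $F(r)=\log(1+r/\delta)$, the functions $F'\sqrt\m$ and $F''\sqrt\m$ are bounded uniformly in $\delta$. So for $0\le\varphi\in C_c^\infty(O)$,
\[
\int_\T\varphi\,\log(1+\rho_t/\delta)\dd x\le C_\varphi\int_0^t(1+\K_r+\E_r)\dd r .
\]
Letting $\delta\searrow0$, we see that $\rho_t=0$ a.e.\ on $O$.

Now take $t$ with $\rho_t\in H^2_\circ$, and $F\in\mathfrak F$ with $F(0)=0$ and $F>0$ on $I\cap[M/2,\infty)$. On almost every two-dimensional slice, $F(\rho_t)$ lies in $H^2(\T^2)\subset C(\T^2)$ and vanishes on $O'$. Hence $F(\rho_t)=0$, and so $\rho_t<M/2$ a.e. This contradicts conservation of mass.
\end{proof}

\appendix

\section{An integral estimate}\label{app:bernis}

We prove Theorem~\ref{thm:bernis}. As in \cite{Be,G1}, we combine integration by parts formulas. The full range is reached by adding a term that involves only the positive part of $\Delta u$. Write
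\[
Q=|\nabla u|^2,\quad H=D^2u,\quad P=(\Delta u)_+,\quad\Gamma=|\nabla\Delta u-a\nabla u| .
\]
Since $a\ge0$, we have
\begin{equation}\label{eq:sign}
\nabla u\cdot\nabla\Delta u\ge-\sqrt Q\,\Gamma .
\end{equation}

\begin{lemma}\label{lem:pointwise}
For each compact interval $N\subset(\frac12,3)$, there are $\delta,\eta,C>0$ with the following property. Let $\varpi>0$ be smooth on $(0,\infty)$, and suppose that $n(r):=r\varpi'(r)/\varpi(r)$ satisfies $n(r)\in N$ and $|rn'(r)|\le\delta$. For smooth $u>0$, put $\beta=\varpi(u)(Q^3/u^4+Q|H|^2/u^2)$. Then there is a $C^1$ vector field $X$ on $\T$ with
\[
\dv X\ge\eta\beta-C\varpi(u)\Gamma^2,\qquad|X\cdot\nabla u|\le Cu\beta .
\]
\end{lemma}
\begin{proof}
For $c>0$, put
\[
\lambda(n,c)=3-n-\frac{(4c+2-n)^2}{12c}.
\]
The choice $c=\frac14\max(|n-2|,\frac12)$ gives $\lambda=\frac{1+n}3$ for $n\le\frac32$, $\lambda\ge\frac12$ for $\frac32\le n\le\frac52$, and $\lambda=3-n$ for $n\ge\frac52$. Thus $\lambda>\max(0,1-n)$ for $\frac12<n<3$. By approximation, there are smooth positive functions $c(n)$ and $b(n)$ on $N$ with $\lambda(n,c)>b>1-n$. Evaluate them at $n=n(u)$, and define
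\[
X=\varpi(u)\Big[\frac{Q\,H\nabla u}{u^2}-c\,\frac{Q^2\nabla u}{u^3}+\frac c{b^2}\,\frac{P^2\nabla u}{u}\Big].
\]
The bound on $X\cdot\nabla u$ is immediate. Where $Q=0$, we have $\beta=0$ and $\dv X=c\,b^{-2}\varpi P^3/u\ge0$. Elsewhere, let $A=u\,\nabla u\cdot H\nabla u/Q^2$ and $L=u\Delta u/Q$. Then
\begin{align*}
\dv X={}&\frac\varpi{u^2}\big(Q|H|^2+2|H\nabla u|^2\big)
+\varpi\Big(\frac Q{u^2}+\frac{2c}{b^2}\frac Pu\Big)\nabla u\cdot\nabla\Delta u+O(\delta)\beta\\
&+\frac{\varpi Q^3}{u^4}\Big[(n-2-4c)A+c(3-n)-cL+\frac c{b^2}\big(L_+^3+(n-1)L_+^2\big)\Big],
\end{align*}
where $O(\delta)\beta$ collects the derivatives of $b$ and $c$.

We have $Q|H|^2\ge|H\nabla u|^2\ge Q^3A^2/u^2$. So for $\eta'\in(0,1)$, the first term is at least
\[
\eta'\frac{\varpi Q|H|^2}{u^2}+(3-\eta')A^2\,\frac{\varpi Q^3}{u^4}.
\]
Next, we use two elementary inequalities:
\[
3A^2+(n-2-4c)A+c(3-n)\ge c\lambda,\qquad-L+b^{-2}\big(L_+^3+(n-1)L_+^2\big)\ge-b .
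\]
The first follows by completing the square. The second is trivial for $L\le0$. For $L>0$, it follows from $n-1>-b$ and
\[
b-L+b^{-2}L^2(L-b)=b^{-2}(L-b)^2(L+b)\ge0 .
\]
Now $c(\lambda-b)$ is uniformly positive on $N$. So for small $\eta'$, the first and the last term of $\dv X$ together are at least a fixed positive multiple of $\beta$. By \eqref{eq:sign}, the second term is at least $-C\sqrt{\varpi\beta}\,\Gamma$. Choose $\delta$ small and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernis}]
\emph{Thin film.} Choose $\varpi$ such that $n(r)=n_0$ for small $r$ and $n(r)=n_1$ for large $r$, with a monotone transition that is slow enough in $\log r$. Then $\varpi$ is comparable to $\omega$. Integrate the inequality of Lemma~\ref{lem:pointwise}.

\emph{Cahn--Hilliard.} Choose $\theta\in(0,1)$ with $\theta+2\ge\max(n_0,n_1)$, and let $g=\ell^\theta$. Then $-g''\ge c\,\ell^{\theta-2}$. The field $Z=g(u)Q(4H\nabla u+\Delta u\,\nabla u)-g'(u)Q^2\nabla u$ satisfies
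\begin{align*}
\dv Z&=g\big(4Q|H|^2+8|H\nabla u|^2+Q(\Delta u)^2+2\Delta u\,\nabla u\cdot H\nabla u\big)-g''Q^3+5gQ\,\nabla u\cdot\nabla\Delta u\\
&\ge4gQ|H|^2-g''Q^3-5gQ^{3/2}\Gamma .
\end{align*}
Integration and Young's inequality give
\begin{equation}\label{eq:middle}
\int_\T\big(\ell(u)^\theta Q|H|^2+\ell(u)^{\theta-2}Q^3\big)\dd x\le C\int_\T\ell(u)^{\theta+2}\Gamma^2\dd x\le C\int_\T\omega(u)\Gamma^2\dd x .
\end{equation}
Now use Lemma~\ref{lem:pointwise} with $\varpi=r^{n_0}$. Multiply the inequality by $\vartheta(u)$, where the cut-off $\vartheta\ge0$ equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$, and integrate. The error $\int\vartheta'(u)\,X\cdot\nabla u$ comes from $\{\frac12\le u\le\frac34\}$, so \eqref{eq:middle} controls it. This bounds the part of $\B(u)$ on $\{u\le\frac12\}$. For the other part, apply the same argument to $1-u$ and $n_1$. This leaves $\Gamma$ unchanged.

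\emph{Optimality.} For $0<n\le\frac12$, take $u=\delta+\sin^2(\pi x_1)$. As $\delta\searrow0$, the right-hand side stays bounded. The left-hand side diverges, because $\int_0^1x^{2n-2}\dd x=\infty$. For $n\ge3$, mollify the periodic extension of $x_1(1-x_1)$ at scale $\delta$. The right-hand side is $O(\delta^{n-3})$, while the left-hand side is at least $c\int_{2\delta}^{1/4}x^{n-4}\dd x$.
\end{proof}

\section{The non-degenerate obstacle problem}\label{app:obstacle}

The following construction is standard. We include it because we need it in every dimension and for merely continuous $\m$.

\begin{lemma}\label{lem:flow}
Let $J\subset I^\circ$ be a compact interval with $M$ in its interior, and let $u_0\in\M\cap H^1$ be $J$-valued. Then there is an admissible pair $(u,-\m(u)\nabla\mu)$ starting at $u_0$, such that $(u_t,\mu_t)$ is a $J$-pair for a.e.\ $t$, and
\[
\E(u_T)+\int_0^T\!\!\int_\T\m(u)|\nabla\mu|^2\dd x\dd t\le\E(u_0)\qquad\text{for all }T\ge0 .
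\]
\end{lemma}
\begin{proof}
On $J$, the mobility is bounded above and away from zero. Fix a time step $h$, and put $u^0=u_0$. Given $u^{i-1}$ and $y$ of mass $M$, let $\mu[y]$ be the solution with zero mean of
\[
h\dv\big(\m(u^{i-1})\nabla\mu\big)=y-u^{i-1}.
\]
Let $u^i$ minimize $\E(y)+\frac h2\int\m(u^{i-1})|\nabla\mu[y]|^2$ among $J$-valued $y$ of mass $M$, and put $\mu^i=\mu[u^i]$. The differential of the second term at $u^i$ is $-\mu^i$. By convexity, $(u^i,\mu^i)$ is a $J$-pair. Comparison with $y=u^{i-1}$ gives
\[
\E(u^i)+h\int_\T\m(u^{i-1})|\nabla\mu^i|^2\dd x\le\E(u^{i-1}).
\]
So the piecewise affine interpolants of $(u^i)$ are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;H^{-1})$. The piecewise constant interpolants of $(\mu^i)$ are bounded in $L^2(0,T;H^1)$. Along a sequence $h\searrow0$, the affine and the piecewise constant interpolants of $(u^i)$ converge in $L^2(\T)$ to a common limit $u$, locally uniformly in time. Those of $(\mu^i)$ converge weakly to some $\mu$. The equation $\partial_tu=\dv(\m(u)\nabla\mu)$ and the energy inequality follow.

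Finally, fix a competitor $y$. Integrate $\E(u^i)-\int\mu^iu^i\le\E(y)-\int\mu^iy$ against a non-negative test function in time, and pass to the limit. Using a countable $H^1$-dense set of competitors, we find that $(u_t,\mu_t)$ is a $J$-pair for a.e.\ $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F.~Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in: \emph{Nonlinear Problems in Applied Mathematics}, SIAM, Philadelphia, 1996, 57--65.

\bibitem{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{CLSS} J.~A. Carrillo, S.~Lisini, G.~Savar\'e and D.~Slep\v{c}ev, Nonlinear mobility continuity equations and generalized displacement convexity, \emph{J. Funct. Anal.} 258 (2010), 1273--1309.

\bibitem{DGG} R.~Dal Passo, H.~Garcke and G.~Gr\"un, On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions, \emph{SIAM J. Math. Anal.} 29 (1998), 321--342.

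\bibitem{DF} N.~De Nitti and J.~Fischer, Sharp criteria for the waiting time phenomenon in solutions to the thin-film equation, arXiv:1907.05342.

\bibitem{EG} C.~M. Elliott and H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{GHL} M.~I. Gau, K.~Hopf and M.~Liero, Dissipative solutions for viscoelastic phase separation with degenerate mobility: a dynamic transport approach, arXiv:2610.11034.

\bibitem{GJL} P.~Gladbach, J.~Jansen and C.~Lienstromberg, Non-Newtonian thin-film equations: global existence of solutions, gradient-flow structure and guaranteed lift-off, arXiv:2301.10300.

\bibitem{G1} G.~Gr\"un, On Bernis' interpolation inequalities in multiple space dimensions, \emph{Z. Anal. Anwend.} 20 (2001), 987--998.

\bibitem{G2} G.~Gr\"un, Droplet spreading under weak slippage --- existence for the Cauchy problem, \emph{Comm. Partial Differential Equations} 29 (2004), 1697--1744.

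\bibitem{HHL} G.~Heinze, K.~Hopf and M.~Liero, Dissipative solutions for fibred Wasserstein gradient flows of Cahn--Hilliard-type energies, arXiv:2610.23718.

\bibitem{Il} T.~Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no.~520.

\bibitem{LN} C.~Lienstromberg and K.~Nik, Bernis estimates for higher-dimensional doubly-degenerate non-Newtonian thin-film equations, arXiv:2412.15883.

\bibitem{LV} P.-L. Lions and C.~Villani, R\'egularit\'e optimale de racines carr\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.

\bibitem{LMS} S.~Lisini, D.~Matthes and G.~Savar\'e, Cahn--Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics, \emph{J. Differential Equations} 253 (2012), 814--850.

\bibitem{MP} D.~Matthes and V.~Pazukhina, Solutions to fourth order degenerate parabolic equations obtained via weighted energy dissipation, arXiv:2609.05293.

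\bibitem{MS} A.~Mielke and U.~Stefanelli, Weighted energy-dissipation functionals for gradient flows, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 52--85.

\bibitem{RSSS} R.~Rossi, G.~Savar\'e, A.~Segatti and U.~Stefanelli, Weighted Energy-Dissipation principle for gradient flows in metric spaces, \emph{J. Math. Pures Appl.} 127 (2019), 1--66.

\end{thebibliography}

\end{document}
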